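\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\QQ}{\mathbb{Q}}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\FF}{\mathbb{F}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\LL}{\mathcal{L}}
\newcommand*{\Poly}{\mathcal{O}}
\newcommand*{\bs}{\mathbf{s}}
\newcommand*{\bt}{\mathbf{t}}
\newcommand*{\bi}{\mathbf{i}}
\newcommand*{\bj}{\mathbf{j}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Qut}{Qut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Approximation and rigidity for quantum permutations]{Approximation and rigidity for discrete quantum permutation groups}
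\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voigt showed that the discrete quantum group $\Sigma_n^+$ of finite dimensional quantum permutations of $n$ points is non-amenable for $n \geq 4$. We prove that each of the Haagerup property, weak amenability and the approximation property holds for $\Sigma_n^+$ precisely when $n \leq 4$.

For $n \geq 5$ we find an infinite quantum subgroup with relative property (T), and a II$_1$ factor with property (T) inside the group von Neumann algebra. We also construct an infinite discrete quantum group with property (T) which acts faithfully on six points.
\end{abstract}

\maketitle

\section{Introduction}

The finite dimensional representations of the function algebra of Wang's quantum permutation group $S_n^+$ \cite{Wang} form a rigid $C^*$-tensor category. Voigt \cite{Voigt} studied the associated discrete quantum group $\Sigma_n^+$, and showed that it is universal among discrete quantum groups acting on $n$ points. It is related to $S_n^+$ in the same way as a compact group with the discrete topology is related to the original group, and its dual is a quantum Bohr compactification in the sense of So{\l}tan \cite{Soltan}. For an arbitrary set $X$ the construction gives a discrete quantum group $\Sym^+(X)$ and a finitary version $\Sigma^+(X)$, see also the lecture notes \cite{Voigtnotes}.

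The main analytic result of \cite{Voigt} is that $\Sigma_4^+$ is not amenable, so that $\Sigma^+(X)$ is amenable iff $|X| \leq 3$. It is also observed there that $\Sym^+(X)$ has neither the Haagerup property nor weak amenability if $X$ is infinite, because it contains $\Sym(X)$. This argument says nothing about $\Sigma_n^+$ or $\Sigma^+(X)$, whose classical parts are locally finite, and to our knowledge the weaker approximation properties have not been determined for any of the quantum groups $\Sigma_n^+$ with $n \geq 4$. These should not be confused with the Pontrjagin duals of the $S_n^+$, which always have the Haagerup property and are weakly amenable \cite{Brannan}, \cite{Freslonexamples}.

In this paper we show that the Haagerup property, weak amenability and the approximation property (AP) each hold for $\Sigma^+(X)$ if and only if $|X| \leq 4$, see Theorem \ref{main}. For four points we prove that the group von Neumann algebra of $\Sigma_4^+$ is isomorphic to that of $SO(3)$ with the discrete topology, which contains Voigt's theorem. From five points onwards there is an infinite quantum subgroup with relative property (T), and the group von Neumann algebra contains that of a cocompact lattice in $SL_3(\QQ_{11})$. From six points onwards there is even an infinite quantum subgroup with property (T), see Theorem \ref{six}. The last statement is false for four points, and we leave it open for five.

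The result for four points rests on the description of $S_4^+$ as a twist of $SO(3)$, due to Banica-Bichon and Banica-Collins \cite{BB}, \cite{BC}. There are similar matrix models for $S_n^+$ over $PU(N)$ when $n = N^2$, see \cite{Voigtnotes}, but these reach a group of higher rank only at $n = 9$. To get down to five points we use a different source of quantum permutations, namely groups equipped with bijections which are multiplicative up to a sign. Several ingredients of our argument come from earlier work. The idea of encoding an arithmetic Kazhdan group in a finite bireversible automaton is due to Glasner and Mozes \cite{GM}, see \cite{CV} for recent developments. The Hermitian form and the matrices we use are those behind Mumford's fake projective plane \cite{Mumford}. Our quantum groups are modelled on the compact bicrossed products of Fima, Mukherjee and Patri \cite{FMP}, who characterised relative property (T) in terms of asymptotically invariant measures. Related rigidity results for tensor categories of totally disconnected groups were obtained by Arano and Vaes \cite{AV}. The point of the present paper is to realise such rigid objects by magic unitaries of size five and six.

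The paper is arranged as follows. Section \ref{secprelim} contains background on approximation properties and a concrete description of the group algebra of $\Sigma_n^+$. In section \ref{secfour} we treat four points. In section \ref{secsigned} we introduce signed automorphisms and the associated quantum permutations, and in section \ref{secarith} we construct the arithmetic example to which this is applied. Section \ref{secsix} deals with property (T) on six points. In section \ref{secfive} we pass from six points to five, prove the main theorem, and give applications to free quantum groups and graphs.

Concerning notation, we write $G_\delta$ for the discretisation of a compact quantum group $G$, that is, the discrete quantum group associated to the category of finite dimensional unital $*$-representations of the Hopf $*$-algebra $\Poly(G)$. Thus $\Sigma_n^+ = (S_n^+)_\delta$. If $K$ is a profinite group then $\Poly(K)$ is the algebra of locally constant functions on $K$. Inner products are linear in the second variable.

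\section{Preliminaries} \label{secprelim}

We refer to \cite{NT} and \cite{Voigt} for general background. For a discrete quantum group $G$ let $\CC[G] = \Poly(\hat{G})$ be its group algebra, with counit $\epsilon$ and Haar state $\tau$, and let $\LL(G)$ be the von Neumann algebra generated by $\CC[G]$ in the GNS-representation of $\tau$. All discrete quantum groups below are unimodular, so that $\tau$ is a trace. Quantum subgroups $H \subset G$ correspond to Hopf $*$-subalgebras $\CC[H] \subset \CC[G]$. We call $G$ infinite, or countable, if the dimension of $\CC[G]$ is.

For the definitions of the Haagerup property, weak amenability, the Cowling-Haagerup constant and the AP see \cite{DFSW}, \cite{KR}, \cite{DKV}. Since our quantum groups may be uncountable we use nets in these definitions. Weak amenability implies the AP. All these properties, as well as amenability and upper bounds for the Cowling-Haagerup constant, pass to quantum subgroups and to directed unions, by restricting multipliers and extending them by zero, compare \cite{DFSW}, \cite{Freslonpermanence}, \cite{DKV}. They are therefore determined by the countable quantum subgroups, for which we have the following results from \cite{Ruan}, \cite{DFSW} and \cite{KR}.

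\begin{theorem} \label{transfer}
Let $G$ be a countable unimodular discrete quantum group. Then $G$ is amenable iff $\LL(G)$ is injective, $G$ has the Haagerup property iff $\LL(G)$ does, and $G$ has the AP iff $\LL(G)$ has the weak* operator approximation property. The Cowling-Haagerup constants of $G$ and $\LL(G)$ agree.
\end{theorem}

The von Neumann algebraic properties in Theorem \ref{transfer} are inherited by von Neumann subalgebras of $\LL(G)$, because these are ranges of normal conditional expectations.

A unital $*$-representation $\pi$ of $\CC[G]$ on a Hilbert space has \emph{almost invariant vectors} if there is a net of unit vectors $\xi_j$ with $\|\pi(x)\xi_j - \epsilon(x)\xi_j\| \to 0$ for all $x \in \CC[G]$. For countable $G$ one can take a sequence. A quantum subgroup $H \subset G$ has \emph{relative property (T)} if every such representation contains a vector $\xi \neq 0$ with $\pi(x)\xi = \epsilon(x)\xi$ for all $x \in \CC[H]$. This persists when $G$ is enlarged, and for $H = G$ it is \emph{property (T)} in the sense of \cite{Fima}. If $G$ has the Haagerup property then it has a representation with almost invariant vectors all of whose coefficients lie in $C_0(G)$. In this case only finite quantum subgroups can have relative property (T).

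Let us describe $\CC[\Sigma_n^+]$. Recall that $\Poly(S_n^+)$ is the universal $*$-algebra generated by the entries of a magic unitary $u = (u_{xy})$ of size $n$, that is, a matrix of projections whose rows and columns sum to $1$. By Tannaka-Krein reconstruction, $\CC[\Sigma_n^+]$ is the space of all matrix coefficients $a \mapsto \langle \xi, \pi(a)\eta \rangle$ of finite dimensional unital $*$-representations $\pi$ of $\Poly(S_n^+)$. Its structure maps are
$$
\omega\omega' = (\omega \otimes \omega')\Delta, \quad \omega^*(a) = \overline{\omega(S(a)^*)}, \quad \Delta(\omega)(a \otimes b) = \omega(ab), \quad \epsilon(\omega) = \omega(1).
$$
Other conventions replace the product or coproduct by its opposite, which makes no difference for our purposes. The trace $\tau$ vanishes on the coefficients of every representation which does not contain the trivial representation $u_{xy} \mapsto \delta_{xy}$.

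Let $v = (v_{st})_{s,t \in X}$ be a finite unitary matrix over $\Poly(S_n^+)$ such that $\Delta(v_{st}) = \sum_x v_{sx} \otimes v_{xt}$, and assume that its entries generate $\Poly(S_n^+)$ as a unital algebra. For words $\bs, \bt \in X^\ell$ put $v_{\bs\bt} = v_{s_1t_1} \cdots v_{s_\ell t_\ell}$. These monomials span $\Poly(S_n^+)$, and they satisfy $\Delta(v_{\bs\bt}) = \sum_{\mathbf{x}} v_{\bs\mathbf{x}} \otimes v_{\mathbf{x}\bt}$ and $S(v_{\bs\bt})^* = v_{\bt\bs}$. Hence
\begin{equation} \label{matrixpicture}
\CC[\Sigma_n^+] \rightarrow \prod_{\ell \geq 0} M_{X^\ell}(\CC), \qquad \omega \mapsto \big(\omega(v_{\bs\bt})\big)_{\bs,\bt}
\end{equation}
is an injective unital $*$-homomorphism into the algebraic direct product. Once $v$ has been chosen, we identify elements of $\CC[\Sigma_n^+]$ with block diagonal matrices indexed by words in this way. The counit is the entry at the empty word.

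\section{Quantum permutations of four points} \label{secfour}

In this section we compute the group algebra of $\Sigma_4^+$ together with its trace.

Let $t_0 = 1$ and let $t_1, t_2, t_3 \in SU(2)$ be the standard unit quaternions. The matrices $t_a$ form a basis of $M_2(\CC)$, and the $\pm t_a$ form a group. We need the following facts from \cite{BB}, \cite{BC}, see also section 5 in \cite{Voigt}. The algebra $\Poly(S_4^+)$ is generated by the self-adjoint entries of a $3 \times 3$-matrix $v$ as in section \ref{secprelim}. For every $g \in SO(3)$ there is a $*$-representation $\pi_g$ on $\CC^2 \otimes \CC^2$ with
$$
\pi_g(v_{ij}) = g_{ij}\, t_i \otimes t_j,
$$
and every irreducible $*$-representation is contained in some $\pi_g$. We write $D \subset SO(3)$ for the group of diagonal matrices.

\begin{prop} \label{fouriso}
There is a trace-preserving $*$-isomorphism $\CC[SO(3)_\delta] \rightarrow \CC[\Sigma_4^+]$. For every subgroup $\Gamma \subset SO(3)$ containing $D$ it maps $\CC[\Gamma]$ onto the group algebra of a quantum subgroup of $\Sigma_4^+$.
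\end{prop}

\begin{proof}
For a word $\bi \in \{1,2,3\}^\ell$ write $t_{i_1} \cdots t_{i_\ell} = \kappa(\bi) t_{[\bi]}$ with $\kappa(\bi) = \pm 1$ and $0 \leq [\bi] \leq 3$. Let $z_g$ be the matrix with entries $\kappa(\bi)\kappa(\bj) g_{i_1j_1} \cdots g_{i_\ell j_\ell}$. Its blocks are the tensor powers of $g$ conjugated by fixed diagonal sign matrices, so $z_g z_h = z_{gh}$ and $z_g^* = z_{g^{-1}}$. We have
$$
\pi_g(v_{\bi\bj}) = (z_g)_{\bi\bj}\, t_{[\bi]} \otimes t_{[\bj]}.
$$
If $p_a$ denotes the diagonal projection onto the words with $[\bi] = a$, then the coefficient space of $\pi_g$ is therefore spanned by the matrices $p_a z_g p_b$. For $d = \mathrm{diag}(d_1,d_2,d_3) \in D$ and $d_0 = 1$ the map $\pm t_a \mapsto d_a$ is a character of the quaternion group, so that $z_d = \sum_a d_a p_a$. These four characters are linearly independent, and hence the $z_d$ have the same span as the $p_a$. We conclude that the coefficient space of $\pi_g$ is the span of the $z_h$ with $h \in DgD$.

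Thus $g \mapsto z_g$ defines a surjective $*$-homomorphism $\CC[SO(3)_\delta] \rightarrow \CC[\Sigma_4^+]$. If $\Gamma$ contains $D$ then the image of $\CC[\Gamma]$ is a unital $*$-subalgebra and a sum of coefficient spaces, and therefore a Hopf $*$-subalgebra.

If $g \notin D$ then $\pi_g(v_{ij})$ is invertible for some $i \neq j$. Hence $\pi_g$ does not contain the trivial representation and $\tau(z_g) = 0$. If $d \in D$ then $z_d$ is the one-dimensional representation $v_{ij} \mapsto d_{ij}$, which is trivial only for $d = 1$. So $\tau(z_g) = \delta_{g,1}$ for all $g$. In particular the $z_g$ are orthonormal with respect to $\tau$, which gives injectivity.
\end{proof}

\begin{theorem} \label{four}
We have $\LL(\Sigma_4^+) \cong \LL(SO(3)_\delta)$. The quantum group $\Sigma_4^+$ has the Haagerup property and is weakly amenable with Cowling-Haagerup constant $1$.
\end{theorem}

\begin{proof}
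The isomorphism comes from Proposition \ref{fouriso}. The proposition also shows that $\Sigma_4^+$ is a directed union of countable quantum subgroups $G_\Gamma$ with $\LL(G_\Gamma) \cong \LL(\Gamma)$, where $\Gamma$ runs over the countable subgroups of $SO(3)$ containing $D$. The group $SO(3)_\delta$ has the Haagerup property and is weakly amenable with constant $1$, see \cite{GHW} and Theorem 1.10 in \cite{KL}. Now apply Theorem \ref{transfer}.
\end{proof}

Choosing $\Gamma$ to contain a nonabelian free group one recovers Voigt's theorem that $\Sigma_4^+$ is not amenable.

\section{Signed automorphisms} \label{secsigned}

In this section we explain how to produce quantum permutations from the following data.

\begin{definition} \label{defsigned}
A signed automorphism of period $m$ of a group $\Lambda$ is a pair $(\theta, \chi)$ consisting of a bijection $\theta: \Lambda \rightarrow \Lambda$ and a homomorphism $\chi: \Lambda \rightarrow \{\pm 1\}$ such that
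$$
\theta^m = \id, \qquad \chi \circ \theta = \chi, \qquad \theta(gh) = \theta(g)\, \theta^{\chi(g)}(h)
$$
for all $g, h \in \Lambda$. A system of type $(m_1, m_2)$ on a countable group $\Lambda$ consists of signed automorphisms $(\theta_1, \chi_1), (\theta_2, \chi_2)$ of periods $m_1, m_2$ such that all orbits of the group $F = \langle \theta_1, \theta_2 \rangle \subset \Sym(\Lambda)$ are finite.
\end{definition}

Signed automorphisms are particular skew-morphisms in the sense of \cite{JS}. They fix the identity element, and by induction they satisfy
\begin{equation} \label{powers}
\theta^j(gh) = \theta^j(g)\, \theta^{j\chi(g)}(h)
\end{equation}
for all $j \in \ZZ/m\ZZ$.

Fix a system of type $(m_1, m_2)$ on $\Lambda$, and let $K$ be the closure of $F$ in $\Sym(\Lambda)$ for the topology of pointwise convergence. Since the orbits are finite, $K$ is a metrisable profinite group. Consider the set
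$$
X = \{(i,j) \mid i \in \{1,2\},\ j \in \ZZ/m_i\ZZ\}
$$
with $n = m_1 + m_2$ elements. For $s = (i,j) \in X$ and $g \in \Lambda$ put $\theta_s = \theta_i^j$ and $s^g = (i, j\chi_i(g))$. We extend these definitions to words over $X$ recursively, by letting the empty word give the identity map and be fixed by $g$, and setting
$$
\theta_{\bs s} = \theta_\bs \circ \theta_s, \qquad (\bs s)^g = \bs^{\theta_s(g)}\, s^g.
$$
Note that $F$ is the set of all maps $\theta_\bs$.

\begin{lemma} \label{action}
The formula $\bs \mapsto \bs^g$ defines a right action of $\Lambda$ on the words of each length, and
$$
k^g(h) = k(g)^{-1} k(gh)
$$
defines a right action $k \mapsto k^g$ of $\Lambda$ on $K$ by homeomorphisms fixing the identity. We have $(\theta_\bs)^g = \theta_{\bs^g}$.
\end{lemma}

\begin{proof}
We claim that $\theta_\bs(gh) = \theta_\bs(g)\theta_{\bs^g}(h)$ and $(\bs^g)^h = \bs^{gh}$. For single letters this follows from \eqref{powers} and the multiplicativity of $\chi_i$. The induction step is
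\begin{align*}
\theta_{\bs s}(gh) &= \theta_\bs\big(\theta_s(g)\theta_{s^g}(h)\big) = \theta_{\bs s}(g)\, \theta_{(\bs s)^g}(h), \\
((\bs s)^g)^h &= \bs^{\theta_s(g)\theta_{s^g}(h)}\, s^{gh} = (\bs s)^{gh}.
\end{align*}
Since also $\bs^1 = \bs$ we obtain an action on words, and $(\theta_\bs)^g = \theta_{\bs^g}$. The map $k \mapsto k^g$ is continuous for pointwise convergence and preserves $F$, so the remaining assertions follow by passing to the closure.
\end{proof}

Let $Q \subset \Lambda$ be an $F$-orbit, and let $(e_g)_{g \in Q}$ be the standard basis of $l^2(Q)$. Let $T_i$ be the unitary with $T_i e_g = e_{\theta_i(g)}$, and let $q_i(x)$ be its spectral projection for the eigenvalue $\zeta_i^x$, where $\zeta_i$ is a fixed primitive $m_i$-th root of unity. The projections $p_i^\pm$ onto the span of the $e_g$ with $\chi_i(g) = \pm 1$ commute with $T_i$. Therefore
\begin{equation} \label{magic}
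\pi_Q(u_{(i,x),(i',y)}) = \delta_{ii'} \big( p_i^+ q_i(x - y) + p_i^- q_i(x + y) \big)
\end{equation}
is a magic unitary indexed by $X$, and defines a finite dimensional $*$-representation $\pi_Q$ of $\Poly(S_n^+)$. By the \emph{quantum group of the system} we mean the countable quantum subgroup $G \subset \Sigma_n^+$ generated by all $\pi_Q$. Thus $\CC[G]$ is the $*$-algebra generated by the coefficients of these representations.

\begin{prop} \label{structure}
There are a group homomorphism $g \mapsto w_g$ from $\Lambda$ to the unitary group of $\CC[G]$ and an embedding of Hopf $*$-algebras $\Poly(K) \subset \CC[G]$ with the following properties.
\begin{itemize}
\item[a)] The algebra $\CC[G]$ is generated by $\Poly(K)$ and the elements $w_g$.
\item[b)] We have $\epsilon(w_g) = 1$, and for $f \in \Poly(K)$ the element $w_g f w_g^*$ is the function $k \mapsto f(k^g)$.
\item[c)] If $g$ acts nontrivially on $K$ then $\tau(w_g) = 0$.
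\end{itemize}
\end{prop}

\begin{proof}
Let $\Phi$ be the block diagonal unitary with entries $\Phi_{(i,j),(i,x)} = m_i^{-1/2} \zeta_i^{jx}$. We use the identification \eqref{matrixpicture} for $v = \Phi u \Phi^*$. From $\sum_x \zeta_i^{jx} q_i(x \mp y) = \zeta_i^{\pm jy} T_i^j$ we get
$$
\pi_Q(v_{(i,j),(i',l)}) = \delta_{ii'}\, T_i^j (\delta_{l,j}\, p_i^+ + \delta_{l,-j}\, p_i^-).
$$
This says $\pi_Q(v_{st}) e_g = \delta_{\,t, s^g}\, e_{\theta_s(g)}$, and by induction on the length of words we obtain
\begin{equation} \label{automaton}
\pi_Q(v_{\bs\bt}) e_g = \delta_{\,\bt, \bs^g}\, e_{\theta_\bs(g)}.
\end{equation}
For $g, h \in Q$ let $\omega_{hg} = \langle e_h, \pi_Q(\,\cdot\,) e_g \rangle$, and define $w_g = \sum_{h \in Q} \omega_{hg}$. By \eqref{automaton} we have $(w_g)_{\bs\bt} = \delta_{\,\bt,\bs^g}$. So $w_g$ is a permutation matrix with $\epsilon(w_g) = 1$, and Lemma \ref{action} gives $w_g w_h = w_{gh}$.

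Let us identify $f \in \Poly(K)$ with the diagonal matrix with entries $f(\theta_\bs)$. This is injective since $F$ is dense in $K$. The algebra $\Poly(K)$ is generated by the characteristic functions $f_{hg}$ of the sets $\{k \in K \mid k(g) = h\}$, and \eqref{automaton} shows that $\omega_{hg} = f_{hg} w_g$. It follows that $\Poly(K) \subset \CC[G]$ and that a) holds. The inclusion respects coproducts and counits because
$$
f(v_{\bs\bt} v_{\bs'\bt'}) = \delta_{\bs\bt}\, \delta_{\bs'\bt'}\, f(\theta_\bs \circ \theta_{\bs'}).
$$
Moreover $w_g f w_g^*$ is diagonal with entries $f(\theta_{\bs^g})$, which proves b).

For c), assume $\tau(w_g) \neq 0$ and let $Q$ be the orbit of $g$. Then there is a vector $\xi \neq 0$ in $l^2(Q)$ with $\pi_Q(v_{\bs\bt})\xi = \delta_{\bs\bt}\xi$ for all $\bs, \bt$. Summing over $\bt$ shows that $\xi$ is invariant under $F$, hence constant on $Q$. By \eqref{automaton} this implies $\pi_Q(v_{\bs\bt})\xi \neq 0$ for $\bt = \bs^g$. Thus $\bs^g = \bs$ for all words $\bs$, and $g$ acts trivially on $K$ by Lemma \ref{action}.
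\end{proof}

\section{An arithmetic example} \label{secarith}

We shall now construct a system of type $(3,3)$ on a cocompact lattice in the group $L = SL_3(\QQ_{11})$. The signed automorphisms are defined using the prime $2$, and finiteness of their orbits comes from the prime $11$.

Let $\zeta = e^{2\pi i/7}$ and $\alpha = \zeta + \zeta^2 + \zeta^4 = (-1 + \sqrt{-7})/2$, so that $\alpha + \bar{\alpha} = -1$ and $\alpha\bar{\alpha} = 2$. Put $c = \alpha/\bar{\alpha} = -(\alpha + 2)/2$ and
$$
J = \begin{pmatrix} 3 & \bar{\alpha} & \alpha \\ \alpha & 3 & \alpha \\ \bar{\alpha} & \bar{\alpha} & 3 \end{pmatrix}, \qquad
b = \begin{pmatrix} 1 & -\alpha & -\bar{\alpha} \\ 0 & \bar{\alpha} & 1 \\ 0 & 1 & \alpha \end{pmatrix}, \qquad
r = \begin{pmatrix} -\alpha c & 1 & -\alpha/2 \\ \alpha & 0 & \bar{\alpha} \\ c & 0 & \alpha c \end{pmatrix}.
$$
Up to a change of basis these are the Hermitian form and two of the unitary transformations used by Mumford \cite{Mumford}.

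The minimal polynomial of $\zeta$ over $\QQ(\alpha)$ is $x^3 - \alpha x^2 + \bar{\alpha} x - 1$, and $1, \zeta^{-1}, \zeta$ is a $\ZZ[\alpha]$-basis of $\ZZ[\zeta]$. In this basis $J$ is the Gram matrix of the positive definite form $\langle x, y \rangle = \Tr_{\QQ(\zeta)/\QQ(\alpha)}(\bar{x}y)$, and $b$ is the matrix of the Galois automorphism $\zeta \mapsto \zeta^2$. Hence $b^* J b = J$ and $b^3 = 1$. Moreover $\det b = 1$ and $\det J = 7$. A direct calculation gives
$$
Jr = \begin{pmatrix} \alpha & 3 & \alpha \\ \alpha & \alpha & \bar{\alpha} \\ \alpha c & \bar{\alpha} & \alpha c \end{pmatrix}, \qquad r^* J r = J, \qquad \det(x - r) = x^3 - c,
$$
so that $r^3 = c$.

The completion of $\ZZ[\alpha]$ at the prime $\alpha$ is $\ZZ_2$. In it $\bar{\alpha}$ is a unit and $c$ is a uniformiser. The matrices $b$ and $r$ are integral at $\alpha$, and
\begin{equation} \label{reduction}
b \equiv \begin{pmatrix} 1 & 0 & 1 \\ 0 & 1 & 1 \\ 0 & 1 & 0 \end{pmatrix}, \qquad
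r \equiv \begin{pmatrix} 0 & 1 & 1 \\ 0 & 0 & 1 \\ 0 & 0 & 0 \end{pmatrix} \pmod{\alpha}.
\end{equation}
The reduction of $br$ has eigenvalues $0,0,1$. In particular no positive power of $br$ is a scalar.

Since $-7$ is a square modulo $11$ we can fix an embedding $\QQ(\alpha) \subset \QQ_{11}$. The special unitary group of $J$ is an algebraic group over $\QQ$ whose real points are compact and whose $\QQ_{11}$-points identify with $L$. By reduction theory, see section I.3.2 in \cite{Margulis}, the group
$$
\Gamma = \{g \in SL_3(\ZZ[\alpha, 1/11]) \mid g^* J g = J\}
$$
is thus a cocompact lattice in $L$. From now on $\Lambda \subset \Gamma$ denotes the finite index subgroup of matrices which are upper triangular modulo $\alpha$. We put $U = SL_3(\ZZ_{11})$.

\begin{lemma} \label{lattice}
We have $r\Lambda r^{-1} = \Lambda$ and $\Lambda \cap U = \{1\}$.
\end{lemma}

\begin{proof}
Suppose that $g \in SL_3(\QQ(\alpha))$ preserves $J$ and is integral at a prime $\mathfrak{p}$ not dividing $7$. Then $g = J^{-1}(g^{-1})^* J$ is integral at $\bar{\mathfrak{p}}$ as well. We shall use this remark twice.

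Let $I \subset GL_3(\ZZ_2)$ be the pro-$2$ group of matrices which are upper triangular modulo $2$. The lattices $M_j = r^j \ZZ_2^3$ satisfy $M_{j+3} = 2M_j$. By \eqref{reduction}, the subspaces $M_2/M_3 \subset M_1/M_3$ form the standard flag in $M_0/M_3 = \FF_2^3$. Thus $I$ is the common stabiliser of all $M_j$, and is normalised by $r$. For $g \in \Lambda$ the matrix $rgr^{-1}$ is therefore integral at $\alpha$ and upper triangular modulo $\alpha$. By the remark it is integral at $\bar{\alpha}$. Since $r^{\pm 1}$ are integral at all other primes we get $rgr^{-1} \in \Lambda$. As $r^3$ is a scalar the first claim follows.

Now let $g \in \Lambda \cap U$. By the remark $g$ is integral at both primes above $11$, so it is an isometry of $\ZZ[\zeta]$. For $0 \neq x \in \ZZ[\zeta]$ the number $\langle x, x \rangle$ is the sum of the three conjugates of $|x|^2$, whose product is a positive integer. By the inequality of arithmetic and geometric means and Kronecker's theorem, $\langle x, x \rangle = 3$ holds iff $x$ is a root of unity. Hence $g(\zeta^j) = \pm\zeta^{\sigma(j)}$ for a permutation $\sigma$ of $\ZZ/7\ZZ$. For $j \neq l$ we have $\langle \zeta^j, \zeta^l \rangle \in \{\alpha, \bar{\alpha}\}$. These numbers have negative real part, so all the signs agree. They are not real, so no power of $\sigma$ interchanges two points. Thus $\sigma$ has odd order $m$. We get $g^m = \pm 1$, and $g^m = 1$ because $\det g = 1$. Since $g$ lies in the pro-$2$ group $I$ this forces $g = 1$.
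\end{proof}

Cubing is an automorphism of $\ZZ_{11}^\times$. So the identity is the only scalar matrix in $L$, and $c$ has a unique cube root in $\ZZ_{11}^\times$. The matrices $b_1 = b$ and $b_2 = c^{-1/3} r$ are elements of order three in $U$, and $b_1 b_2$ has infinite order.

Let $\Gamma_1 \subset \Gamma$ be the group of matrices whose reduction modulo $\alpha$ fixes the first basis vector. Taking the lower right block of the reduction gives a homomorphism $\Gamma_1 \rightarrow GL_2(\FF_2) \cong S_3$. The group $\Lambda$ is the preimage of a subgroup of order two, and $b \in \Gamma_1$ is mapped to a $3$-cycle by \eqref{reduction}. Let $\chi_1(g)$ be the sign of the image of $g \in \Lambda$. Then $bgb^{-\chi_1(g)}$ has the same image in $S_3$ as $g$. Let $\chi_2$ be the trivial character of $\Lambda$. In view of Lemma \ref{lattice} we obtain maps $\theta_1, \theta_2: \Lambda \rightarrow \Lambda$ with $\chi_i \circ \theta_i = \chi_i$ by setting
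\begin{equation} \label{deftheta}
\theta_i(g) = b_i\, g\, b_i^{-\chi_i(g)}.
\end{equation}
We have $\theta_i^j(g) = b_i^j g b_i^{-j\chi_i(g)}$, from which it is immediate that $(\theta_i, \chi_i)$ is a signed automorphism of period three. Both maps preserve the finite sets $\Lambda \cap UgU$. Hence \eqref{deftheta} defines a system of type $(3,3)$ on $\Lambda$. From now on $K$ denotes the profinite group associated with this system.

The following facts about lattices are standard, the second one going back to Furstenberg \cite{Furstenberg}. Write $\PP$ for the projective space of $\mathfrak{sl}_3(\QQ_{11})$, on which $L$ acts by conjugation.

\begin{lemma} \label{standard}
If the $\Lambda$-conjugacy class of $k \in L$ is relatively compact then $k = 1$. There is no $\Lambda$-invariant probability measure on $\PP$.
\end{lemma}

\begin{proof}
Let $E$ be an off-diagonal matrix unit. For every matrix $Y$ the expression
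$$
Y(t) = (1 + tE) Y (1 - tE) = \exp(t \ad E)(Y)
$$
is a polynomial in $t \in \QQ_{11}$ whose leading coefficient commutes with $E$.

Since $\Lambda$ is cocompact, the $L$-conjugacy class of $k$ is relatively compact. For $Y = k$ the above polynomial is then bounded, hence constant. So $k$ commutes with all $E$ and is a scalar, which means $k = 1$.

Averaging a $\Lambda$-invariant probability measure on $\PP$ over $L/\Lambda$ gives an $L$-invariant probability measure $\mu$. For every $[Y] \in \PP$ the point $[Y(t)]$ converges, as $|t| \to \infty$, to a point of the closed set $Z_E \subset \PP$ defined by the kernel of $\ad E$. Applying invariance and dominated convergence to the distance from $Z_E$ we get $\mu(Z_E) = 1$. This is impossible since the six sets $Z_E$ have empty intersection.
\end{proof}

\begin{lemma} \label{identifyK}
The group $K$ can be identified with an open subgroup of $U$ in such a way that $k^g = g^{-1}kg$ for all $g \in \Lambda$ and all $k$ in the open subgroup $K_g = \{k \in K \mid k(g) = g\}$.
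\end{lemma}

\begin{proof}
Let $K_0 \subset U$ be the closed subgroup generated by $b_1$ and $b_2$. The set $\Lambda K_0$ is closed in $L$, and by \eqref{deftheta} it is stable under left multiplication by $b_1$ and $b_2$, hence by $K_0$. Since $\Lambda \cap U = \{1\}$, for $k \in K_0$ and $g \in \Lambda$ there is a unique $k(g) \in \Lambda$ with $kg \in k(g)K_0$. This defines an action of $K_0$ on the set $\Lambda$ in which $b_i$ acts as $\theta_i$. The stabiliser of $g$ is the open subgroup $K_0 \cap gUg^{-1}$. We thus obtain a continuous surjective homomorphism $K_0 \rightarrow K$. If $k$ is in its kernel then $g^{-1}kg \in K_0$ for all $g \in \Lambda$, and so $k = 1$ by Lemma \ref{standard}. We may therefore identify $K$ with $K_0$.

If $kg = k(g)k'$ with $k' \in K$, then $k'hK = k(g)^{-1}k(gh)K$ for all $h \in \Lambda$. This means $k' = k^g$, and for $k \in K_g$ we get $k^g = g^{-1}kg$.

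As a closed infinite subgroup of $U$, the group $K$ is an $11$-adic Lie group with nonzero Lie algebra $\mathfrak{k}$. From $g^{-1}K_g g \subset K$ we see that $\mathfrak{k}$ is invariant under $\Lambda$. By the Borel density theorem \cite{Margulis} it is an ideal in $\mathfrak{sl}_3(\QQ_{11})$. Hence $\mathfrak{k} = \mathfrak{sl}_3(\QQ_{11})$ and $K$ is open.
\end{proof}

The next proposition is the source of rigidity. Its proof adapts the classical argument for relative property (T) of $\ZZ^2 \rtimes SL_2(\ZZ)$, compare \cite{Burger}, \cite{BHV}.

\begin{prop} \label{atom}
The action of $\Lambda$ on $K$ is faithful. If $(\nu_j)$ is a sequence of $\Lambda$-invariant probability measures on $K$ converging weakly to the Dirac measure $\delta_1$, then $\nu_j(\{1\}) \to 1$.
\end{prop}

\begin{proof}
If $g$ acts trivially then it centralises the open subgroup $K_g$ of $L$ by Lemma \ref{identifyK}. So $g$ is a scalar and $g = 1$.

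Assume that the second assertion fails. After passing to a subsequence, the numbers $\nu_j(K \setminus \{1\})$ are bounded away from zero. The normalised restrictions $\nu_j'$ of $\nu_j$ to $K \setminus \{1\}$ are then invariant, and $\nu_j'(K \setminus K_g) \to 0$ for all $g \in \Lambda$. Define a continuous map $\psi: K \setminus \{1\} \rightarrow \PP$ by $\psi(k) = [k - \frac{1}{3}\Tr(k)1]$. For $k \in K_g \setminus \{1\}$ we have $\psi(k^g) = g^{-1}\psi(k)g$. Hence
$$
\bigg| \int f(g^{-1}\psi(k)g)\, d\nu_j'(k) - \int f(\psi(k))\, d\nu_j'(k) \bigg| \leq 2\|f\|\, \nu_j'(K \setminus K_g) \to 0
$$
for all $f \in C(\PP)$. Any weak limit point of the measures $\psi_*\nu_j'$ on the compact space $\PP$ is therefore $\Lambda$-invariant, contradicting Lemma \ref{standard}.
\end{proof}

Being a lattice in $SL_3(\QQ_{11})$, the group $\Lambda$ has property (T), see \cite{BHV}, and it fails the AP by the theorem of Lafforgue and de la Salle \cite{LdlS}. Its nontrivial conjugacy classes are infinite by Lemma \ref{standard}, so $\LL(\Lambda)$ is a II$_1$ factor with property (T), see \cite{CJ}.

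\section{Property (T) on six points} \label{secsix}

In order to apply Proposition \ref{atom} we have to pass from representations to measures, as in \cite{FMP}. We do this for a general system since it will be needed again in section \ref{secfive}.

Consider a system on a group $\Lambda'$, with profinite group $K'$ and quantum group $G'$, and let $\pi$ be a representation of $\CC[G']$ with a sequence $(\xi_j)$ of almost invariant unit vectors. Since $\Poly(K')$ is a union of finite dimensional $C^*$-algebras, the restriction of $\pi$ to $\Poly(K')$ extends to $C(K')$. Let $P$ be the corresponding spectral measure on $K'$, and put $\mu_j = \langle \xi_j, P(\,\cdot\,)\xi_j \rangle$.

\begin{lemma} \label{measures}
Let $\Lambda_0 \subset \Lambda'$ be a subgroup with property (T), and let $q$ be the projection onto the vectors fixed by $\pi(w_g)$ for all $g \in \Lambda_0$. Then $\|q\xi_j - \xi_j\| \to 0$, and there are $\Lambda_0$-invariant probability measures $\nu_j$ on $K'$ which converge weakly to $\delta_1$ and satisfy $\|\mu_j - \nu_j\| \to 0$.
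\end{lemma}

\begin{proof}
Since $\epsilon(w_g) = 1$, the vectors $\xi_j$ are almost invariant for the unitary representation $g \mapsto \pi(w_g)$. Property (T) gives $\|q\xi_j - \xi_j\| \to 0$. Discarding finitely many terms we can define $\eta_j = q\xi_j/\|q\xi_j\|$ and $\nu_j = \langle \eta_j, P(\,\cdot\,)\eta_j \rangle$. Then $\|\mu_j - \nu_j\| \to 0$, and $\nu_j$ is $\Lambda_0$-invariant by Proposition \ref{structure} b). Finally, $\int f\, d\mu_j \to \epsilon(f) = f(1)$ for all $f \in \Poly(K')$, so both sequences of measures converge weakly to $\delta_1$.
\end{proof}

\begin{theorem} \label{six}
The quantum group $\Sigma_6^+$ has an infinite quantum subgroup with property (T). Hence so does $\Sigma^+(X)$ whenever $|X| \geq 6$.
\end{theorem}

\begin{proof}
Let $G \subset \Sigma_6^+$ be the quantum group of the system \eqref{deftheta}. It is infinite because $\CC[G]$ contains $\Poly(K)$. Let $\pi$ be a representation of $\CC[G]$ with almost invariant vectors $\xi_j$, and apply Lemma \ref{measures} with $\Lambda_0 = \Lambda' = \Lambda$. By Proposition \ref{atom} we have $\mu_j(\{1\}) \to 1$, that is, $\|P(\{1\})\xi_j - \xi_j\| \to 0$.

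Since $1 \in K$ is fixed by $\Lambda$, the projection $P(\{1\})$ commutes with all $\pi(w_g)$, and hence with $q$. So $qP(\{1\})$ is a projection, and it is nonzero because $\|qP(\{1\})\xi_j\| \to 1$. On its range every $w_g$ acts as $1 = \epsilon(w_g)$ and every $f \in \Poly(K)$ acts as $f(1) = \epsilon(f)$. By Proposition \ref{structure} a) the range consists of invariant vectors.
\end{proof}

\section{Quantum permutations of five points} \label{secfive}

In this section we remove one more point. The idea is to let a single signed automorphism act as $\theta_1$ on one copy of $\Lambda$ and as $\theta_2$ on another, and to interchange the two copies by an involution.

\subsection{Doubling}

Let $\tilde{\Lambda} = \Lambda * \Lambda$ be the free product, with canonical embeddings $\iota_1, \iota_2: \Lambda \rightarrow \tilde{\Lambda}$. Let $\beta$ be the automorphism of $\tilde{\Lambda}$ exchanging the two factors, and let $\chi: \tilde{\Lambda} \rightarrow \{\pm 1\}$ be the homomorphism with $\chi \circ \iota_i = \chi_i$.

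\begin{lemma} \label{doubling}
There is a signed automorphism $(\theta, \chi)$ of $\tilde{\Lambda}$ of period three such that $\theta \circ \iota_i = \iota_i \circ \theta_i$ for $i = 1,2$. Together with $(\beta, 1)$ it forms a system of type $(3,2)$.
\end{lemma}

\begin{proof}
Consider the group $\tilde{\Lambda}^{\ZZ/3\ZZ} \rtimes \{\pm 1\}$ with product $((x_j)_j, e)((y_j)_j, e') = ((x_j y_{ej})_j, ee')$. By \eqref{powers} the maps $g \mapsto ((\iota_i\theta_i^j(g))_j, \chi_i(g))$ are homomorphisms from $\Lambda$ to this group. They combine to a homomorphism on $\tilde{\Lambda}$. Its components are $\chi$ and maps $\vartheta_j: \tilde{\Lambda} \rightarrow \tilde{\Lambda}$ satisfying
\begin{equation} \label{vartheta}
\vartheta_j \circ \iota_i = \iota_i \circ \theta_i^j, \qquad \vartheta_j(gh) = \vartheta_j(g)\, \vartheta_{j\chi(g)}(h).
\end{equation}
The identities $\chi \circ \vartheta_j = \chi$, $\vartheta_0 = \id$ and $\vartheta_l \circ \vartheta_j = \vartheta_{l+j}$ hold on both free factors. Using \eqref{vartheta} they extend, in this order, to all of $\tilde{\Lambda}$ by induction on word length. So $\theta = \vartheta_1$ gives the required signed automorphism.

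Let $Q \subset \Lambda$ be a finite set invariant under $\theta_1$ and $\theta_2$. By \eqref{vartheta}, the finite set of all products of $\ell$ elements from $\iota_1(Q) \cup \iota_2(Q)$ is invariant under $\theta$ and $\beta$. Sets of this form cover $\tilde{\Lambda}$, so all orbits are finite.
\end{proof}

Let $\tilde{K}$ and $\tilde{G} \subset \Sigma_5^+$ be the profinite group and the quantum group of this system. Every element of $\tilde{K}$ either preserves the two sets $\iota_i(\Lambda)$ or interchanges them. The elements of the first kind form an open subgroup $\tilde{K}^+$ of index two, which is topologically generated by $\theta$ and $\beta\theta\beta$. These generators restrict to $\theta_1, \theta_2$ on the first copy of $\Lambda$, and to $\theta_2, \theta_1$ on the second. Hence $\rho_i(k) = \iota_i^{-1} \circ k \circ \iota_i$ defines continuous surjective homomorphisms $\rho_i: \tilde{K}^+ \rightarrow K$.

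For $k \in \tilde{K}^+$ and $g, h \in \Lambda$ we have
$$
k^{\iota_i(g)}(\iota_i(h)) = k(\iota_i(g))^{-1}\, k(\iota_i(gh)) = \iota_i\big(\rho_i(k)^g(h)\big).
$$
This shows that $\tilde{K}^+$ is invariant under $\iota_i(\Lambda)$ and that
\begin{equation} \label{equivariance}
\rho_i(k^{\iota_i(g)}) = \rho_i(k)^g.
\end{equation}

\begin{theorem} \label{five}
The von Neumann algebra of the countable quantum subgroup $\tilde{G} \subset \Sigma_5^+$ contains $\LL(\Lambda)$, and $\tilde{G}$ has an infinite quantum subgroup with relative property (T). In particular, $\tilde{G}$ has neither the AP nor the Haagerup property.
\end{theorem}

\begin{proof}
Let $g \in \Lambda$ be nontrivial. By Proposition \ref{atom}, formula \eqref{equivariance} and the surjectivity of $\rho_1$, the element $\iota_1(g)$ acts nontrivially on $\tilde{K}$. So $\tau(w_{\iota_1(g)}) = 0$ by Proposition \ref{structure} c). Thus $g \mapsto w_{\iota_1(g)}$ extends to a trace-preserving embedding $\LL(\Lambda) \subset \LL(\tilde{G})$. Since $\Lambda$ fails the AP, so does $\tilde{G}$ by Theorem \ref{transfer}.

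The group $N = \ker\rho_1 \cap \ker\rho_2$ is the kernel of the action of $\tilde{K}$ on $\iota_1(\Lambda) \cup \iota_2(\Lambda)$. It is therefore closed and normal in $\tilde{K}$, and it has infinite index because $K$ is infinite. The Hopf $*$-subalgebra $\Poly(\tilde{K}/N) \subset \CC[\tilde{G}]$ defines an infinite quantum subgroup $H \subset \tilde{G}$.

Let $\pi$ be a representation of $\CC[\tilde{G}]$ with a sequence of almost invariant vectors, and let $P$ and $\mu_j$ be as in section \ref{secsix}. Fix $i \in \{1,2\}$, and let $\nu_j$ be the measures given by Lemma \ref{measures} for the subgroup $\iota_i(\Lambda) \subset \tilde{\Lambda}$. We have $\nu_j(\tilde{K}^+) \to 1$. For large $j$ restrict $\nu_j$ to $\tilde{K}^+$, normalise, and push forward along $\rho_i$. By \eqref{equivariance} this yields $\Lambda$-invariant probability measures on $K$, and they converge weakly to $\delta_1$. Proposition \ref{atom} shows that $\nu_j(\ker\rho_i) \to 1$, and hence $\mu_j(\ker\rho_i) \to 1$.

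As this holds for both values of $i$ we get $\mu_j(N) \to 1$, and so $P(N) \neq 0$. On the range of $P(N)$ every $f \in \Poly(\tilde{K}/N)$ acts as $f(1) = \epsilon(f)$. Thus $H$ has relative property (T), which rules out the Haagerup property.
\end{proof}

\subsection{The threshold}

We can now collect our results.

\begin{theorem} \label{main}
Let $X$ be a set, and let $G$ be either $\Sigma^+(X)$ or $\Sym^+(X)$. The following conditions are equivalent.
\begin{itemize}
\item[a)] $X$ has at most four elements.
\item[b)] $G$ has the Haagerup property.
\item[c)] $G$ is weakly amenable.
\item[d)] $G$ has the AP.
\item[e)] No infinite quantum subgroup of $G$ has relative property (T).
\item[f)] $\LL(G)$ has no separable II$_1$ subfactor with property (T).
\end{itemize}
If they hold then the Cowling-Haagerup constant of $G$ is $1$.
\end{theorem}

\begin{proof}
If $|X| \leq 4$ then $G$ is a quantum subgroup of $\Sigma_4^+$, so Theorem \ref{four} gives b), and c) with constant $1$. As noted in section \ref{secprelim}, c) implies d) and b) implies e). A separable subfactor of $\LL(G)$ lies in $\LL(H)$ for some countable quantum subgroup $H \subset G$. If b) holds then it has the Haagerup property by Theorem \ref{transfer}. For a II$_1$ factor this excludes property (T), see \cite{CJ}, so b) implies f).

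If $|X| \geq 5$ then $G$ contains $\Sigma_5^+$, and hence $\tilde{G}$. By Theorem \ref{five} all of the conditions b) to f) fail.
\end{proof}

\subsection{Free quantum groups and graphs}

The magic unitaries \eqref{magic} are block diagonal. So $\tilde{G}$ is contained in the discretisation of the compact quantum group $S_3 * S_2$ given by the unital free product $C(S_3) * C(S_2)$, see \cite{Wangfree}. This lets us transfer Theorem \ref{five} to other quantum groups, in particular to the discrete quantum automorphism groups $\Qut_\delta(Y)$ of graphs defined in \cite{Voigt}.

\begin{prop}
Conditions b) to f) in Theorem \ref{main} all fail for the following discrete quantum groups.
\begin{itemize}
\item[$\bullet$] The discretisations of the free orthogonal quantum groups $O_n^+$ for $n \geq 3$ and of the free unitary quantum groups $U_n^+$ for $n \geq 2$.
\item[$\bullet$] The quantum group $\Qut_\delta(Y)$, for every graph $Y$ such that $\Aut(Y)$ has subgroups $A \cong S_3$ and $B \cong S_2$ with no vertex moved by both.
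\end{itemize}
\end{prop}

\begin{proof}
It suffices to embed $(S_3 * S_2)_\delta$, and in the first case we need only consider $O_3^+$ and $U_2^+$. Let $y \in M_2(C(S_3))$ be the irreducible orthogonal representation of $S_3$ of dimension two, and let $z \in C(S_2)$ be the sign. The matrices $y \oplus z$ and $(zy_{ij})$ define Hopf $*$-homomorphisms from $\Poly(O_3^+)$ and $\Poly(U_2^+)$ to $\Poly(S_3 * S_2)$. The first one is onto because $y$ is faithful. The image of the second contains the products $(zy_{ij})^*(zy_{kl}) = y_{ij}y_{kl}$, which span $C(S_3)$, and hence also $z = \sum_j (zy_{1j})y_{1j}$. So it is onto as well. Pulling back representations along these surjections gives the required fully faithful tensor functors.

For graphs we use the formula behind Schmidt's criterion on disjoint automorphisms \cite{Schmidt}, see also \cite{Voigt}. A representation of $C(A) * C(B)$ is a pair of partitions of unity $(p_\sigma)_{\sigma \in A}$ and $(q_\gamma)_{\gamma \in B}$. For vertices $x, x'$ put
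$$
u_{xx'} = \sum_{\sigma \in A} \delta_{x,\sigma(x')}\, p_\sigma + \sum_{\gamma \in B} \delta_{x,\gamma(x')}\, q_\gamma - \delta_{xx'} 1.
$$
This matrix commutes with the adjacency matrix. It is block diagonal with respect to the partition into vertices moved by $A$, vertices moved by $B$, and the remaining ones. The blocks are the magic unitaries describing the actions of $A$ and $B$, and the identity. We therefore obtain a tensor functor into the category of quantum automorphisms of $Y$. Since both actions are faithful, the entries $u_{xx'}$ generate all $p_\sigma$ and $q_\gamma$, so this functor is fully faithful.
\end{proof}

Theorems \ref{six} and \ref{main} decide the existence of infinite quantum subgroups of $\Sigma_n^+$ with property (T) for every $n$ except one.

\begin{question}
Does $\Sigma_5^+$ have an infinite quantum subgroup with property (T)?
\end{question}

Linear groups are exact \cite{GHW}. Hence the reduced group $C^*$-algebra of $\Sigma_4^+$ is exact by Proposition \ref{fouriso}, and the lattice $\Lambda$ gives no obstruction to exactness for larger $n$.

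\begin{question}
Is the reduced group $C^*$-algebra of $\Sigma_n^+$ exact for $n \geq 5$?
\end{question}

\end{document}
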